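\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[margin=2.8cm]{geometry}
\setenumerate{label={\rm(\alph*)}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\BD}{\mathrm{BD}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\W}{\mathrm W}
\newcommand{\Le}{\mathrm L}
\newcommand{\C}{\mathrm C}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\rsym}{\R^{n\times n}_{\mathrm{sym}}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{The optimal gradient integrability of bounded $\BD$-minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beck, Eitler and Gmeineder proved that locally bounded minimizers of $3$-elliptic linear growth functionals on $\BD$ have gradients in $\Le\log\Le_{\loc}$. We show that the gradients belong to $\Le\log^q\Le_{\loc}$ for every $q<2$, in all dimensions. For $n\ge6$ this fails at $q=2$, although $q=2$ is admissible on $\BV$. We also show that, for $n\ge4$, the $\Le\log^2\Le$-integrability of the symmetric gradient cannot be improved on the Orlicz scale.
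\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Aim and scope}
Let $n\ge2$, let $\Omega\subset\R^n$ be open and bounded, and write $\eps(u)=\frac12(\nabla u+\nabla u^\top)$. We study functionals
\[
F[u;\Omega]=\int_\Omega f(\eps(u))\dd x,\qquad u\colon\Omega\to\R^n,
\]
with a convex integrand of linear growth, as they arise in plasticity. Thus, for some $\gamma,\Gamma>0$,
\begin{equation}\label{growth}
\gamma|z|\le f(z)\le\Gamma(1+|z|)\qquad\text{for all }z\in\rsym.
\end{equation}
The energy controls $\eps(u)$ in $\Le^1$. By Ornstein's Non-Inequality \cite{Orn} it does not control $\nabla u$. Our aim is to determine how integrable the full gradient of a bounded minimizer is at the critical ellipticity.

\subsection{Relaxation and local minimizers}
The space $\BD(U)$ consists of the integrable maps whose distributional symmetric gradient $\mathrm Eu=\mathcal Eu\,\mathcal L^n+\mathrm E^su$ is a finite measure. For a Lipschitz set $U$, maps $u,v\in\BD(U)$ and $f^\infty(z)=\lim_{t\to\infty}f(tz)/t$, the relaxed energy is
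\[
\overline F_v[u;U]=\int_Uf(\mathcal Eu)\dd x+\int_Uf^\infty\Big(\frac{\mathrm d\mathrm E^su}{\mathrm d|\mathrm E^su|}\Big)\dd|\mathrm E^su|+\int_{\partial U}f^\infty(\operatorname{tr}(v-u)\odot\nu_{\partial U})\dd\mathcal H^{n-1}.
\]
We call $u\in\BD_\loc(\Omega)$ a \emph{local $\BD$-minimizer} if $\overline F_u[u;U]\le\overline F_u[w;U]$ for all Lipschitz sets $U\Subset\Omega$ and all $w\in\BD(U)$.

\subsection{$\mu$-ellipticity and previous results}
Put $\br z=(1+|z|^2)^{1/2}$. An integrand $f\in\C^2(\rsym)$ is \emph{$\mu$-elliptic} if, for some $0<\lambda\le\Lambda$,
\begin{equation}\label{ell}
\lambda\br z^{-\mu}|\xi|^2\le\nabla^2f(z)\xi\cdot\xi\le\Lambda\br z^{-1}|\xi|^2\qquad\text{for all }z,\xi\in\rsym.
\end{equation}
The area integrand $\br z$ is $3$-elliptic.

For full gradient functionals on $\BV$ with $\mu\le3$, bounded minimizers satisfy $\nabla u\in\Le\log^2\Le_\loc$, by Bildhauer \cite{Bil} and Beck and Schmidt \cite{BS}. Gmeineder \cite{Gme26} showed that they may jump if $\mu>3$. Fussangel, Gmeineder and Nguyen \cite{FGN} proved $\W^{1,1}$-regularity on $\BV$ for $\mu\le3$ without boundedness, and treated logarithmic perturbations of \eqref{ell}.

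On $\BD$, Sobolev regularity was first obtained for dimension dependent ranges of $\mu$ \cite{GK,Gme20}. The critical exponent was reached by Beck, Eitler and Gmeineder.

\begin{theorem}[{\cite[Thm.~2.1, Rem.~4.11]{BEG}}]\label{BEG}
Let $f\in\C^2(\rsym)$ satisfy \eqref{growth} and \eqref{ell} with $1<\mu\le3$. Then every locally bounded local $\BD$-minimizer $u$ belongs to $\W^{1,1}_\loc(\Omega;\R^n)$, with $\eps(u)\in\Le\log^2\Le_\loc$ and $\nabla u\in\Le\log\Le_\loc$.
\end{theorem}

To our knowledge these are the best known exponents for $\mu=3$. For $\mu<3$ one has $u\in\W^{1,4-\mu}_\loc$ by \cite[Thm.~4.13]{BEG}. The logarithm lost between $\eps(u)$ and $\nabla u$ comes from Korn's inequality in Orlicz spaces, where the loss is unavoidable \cite{Cia}. It is left open in \cite[Rem.~4.11]{BEG} whether the exponent $2$ for $\eps(u)$ can be raised.

\section{Main results and strategy of proof}

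Our first theorem says that minimizers lose no positive power of the logarithm.

\begin{theorem}[Main theorem]\label{main}
Let $n\ge2$, let $f\in\C^2(\rsym)$ satisfy \eqref{growth} and \eqref{ell} with $1<\mu\le3$, and let $0<q<2$. There is $c=c(n,q,\gamma,\Gamma,\lambda,\Lambda)$ such that every locally bounded local $\BD$-minimizer $u$ satisfies
\[
\fint_{B_r(x_0)}|\nabla u|\log^q(\mathrm e+|\nabla u|)\dd x\le c\Big(1+\frac{\|u\|_{\Le^\infty(B_{2r}(x_0))}}r\Big)^4
\qquad\text{whenever }B_{2r}(x_0)\Subset\Omega.
\]
\end{theorem}

\begin{theorem}[Optimality]\label{sharp}
Let $n\ge4$ and let $\Psi\colon[0,\infty)\to[1,\infty)$ be non-decreasing and unbounded. There are $f\in\C^\infty(\rsym)$ satisfying \eqref{growth} and \eqref{ell} with $\mu=3$, and a local $\BD$-minimizer $u\in(\W^{1,1}\cap\Le^\infty)(B_{1/2};\R^n)$, such that for all $0<r<\frac12$
\begin{equation}\label{failE}
\int_{B_r}|\eps(u)|\log^2(\mathrm e+|\eps(u)|)\,\Psi(|\eps(u)|)\dd x=\infty.
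\end{equation}
If $n\ge6$, they can be chosen so that in addition
\begin{equation}\label{failD}
\int_{B_r}|\nabla u|\log^2(\mathrm e+|\nabla u|)\dd x=\infty.
\end{equation}
\end{theorem}

So, for $\mu=3$ and $n\ge6$, the conclusion $\nabla u\in\Le\log^q\Le_\loc$ holds in general \emph{if and only if} $q<2$. In particular, the theory on $\BD$ differs from that on $\BV$ at the endpoint. The bound \eqref{failE} answers the question from \cite{BEG} for $n\ge4$. We do not decide the endpoint $q=2$ for $n\le5$, nor the range $q>2$ for $n\le3$. The proofs rest on three points.

\textbf{(a) Counting rotations along lines.} Let $N$ be large. The strain of size above $2^{N/2}$ has mass $O(N^{-2})$. Korn's inequality allows this mass to create large rotations at each of the levels $2^N,\dots,2^{2N}$, which costs a factor $N$. We show that the true cost is $N^{o(1)}$. The set where $|\nabla u|\approx2^k$ is essentially covered by balls of radius $r$ on which $u$ is nearly rigid. Call $2^kr$ the \emph{amplitude} of such a ball. Two balls of equal amplitude and very different radii are separated by a definite amount of strain on most lines through the smaller one. Hence each amplitude uses the strain only a bounded number of times. Boundedness and a second order estimate leave only $O(\log N)$ dyadic amplitudes. Slicing is used in a related way for Korn-type inequalities in fracture mechanics; Lemma~\ref{rigid} is a variant of the argument of Chambolle, Conti and Francfort \cite{CCF}.

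\textbf{(b) One stress for many displacements.} As in the examples of \v Sver\'ak and Yan \cite{SY} and Mooney and Savin \cite{MS}, we prescribe the minimizer first and construct $f$ afterwards. The extension step is in the spirit of the convex Whitney theorems of Azagra and Mudarra \cite{AM}. We find a single Lipschitz stress which is compatible with a large family of displacements. This family allows concentric layers in which the strain is exponentially large.

\textbf{(c) Ornstein's Non-Inequality inside the layers.} The layers give \eqref{failE}. For \eqref{failD} we insert a microstructure whose strain is dominated by a weight depending only on the normal variable. It is built from Riesz products, which were applied to Ornstein's Non-Inequality by Kazaniecki and Wojciechowski \cite{KW}.

\subsection*{Structure of the paper}
Section~\ref{prelim} contains two Korn-type lemmas. Theorems~\ref{main} and~\ref{sharp} are proved in Sections~\ref{secmain} and~\ref{secsharp}. Two auxiliary constructions are given in the appendix, Section~\ref{app}.

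\section{Preliminaries}\label{prelim}

\subsection{Notation}
A dot denotes the Euclidean inner product of vectors or matrices, $|E|$ the Lebesgue measure of $E$ in the relevant dimension, and $(w)_B=\fint_Bw$ the mean value. A \emph{rigid deformation} is an affine map with skew-symmetric gradient. For $B=B_r(x_0)$ and $u\in\W^{1,1}(B;\R^n)$, let $\omega_B$ be the skew-symmetric part of $(\nabla u)_B$, and put
\[
a_B(x)=(u)_B+\omega_B(x-x_0),\qquad m(B)=\fint_B|\eps(u)|\dd x.
\]
The constant $c>0$ may change from line to line.

\subsection{Korn-type estimates}

\begin{lemma}\label{korn}
With $c=c(n)$, the following hold for $u\in\W^{1,1}(B;\R^n)$.
\begin{enumerate}
\item $\big(\fint_B|u-a_B|^{n/(n-1)}\big)^{(n-1)/n}\le c\,r\,m(B)$.
\item $|(\nabla u)_B|\le c\,r^{-1}\|u\|_{\Le^\infty(B)}$ and $|\omega_B-\omega_{\frac12B}|\le c\,m(B)$.
\item $|\{x\in\frac12B:|\nabla u-(\nabla u)_B|>t\}|\le c\,t^{-1}\int_B|\eps(u)-(\eps(u))_B|\dd x$ for $t>0$.
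\end{enumerate}
\end{lemma}

\begin{proof}
The Sobolev--Poincar\'e and trace inequalities in $\BD$ \cite[Ch.~II]{Tem} give a rigid $a$ with
$\|u-a\|_{\Le^{n/(n-1)}(B)}+\|u-a\|_{\Le^1(\partial B)}\le c\int_B|\eps(u)|$.
By the divergence theorem, $|(\nabla u)_B-\nabla a|\le c\,m(B)$, and (a) follows. The divergence theorem and (a) give (b). The gradient of a compactly supported map is a Calder\'on--Zygmund operator applied to its symmetric gradient. For (c), apply the weak type $(1,1)$ bound to a cut-off of $u-(u)_B-(\nabla u)_B(x-x_0)$, and estimate the lower order term by (a).
\end{proof}

On almost every line with direction $e\in\mathbb S^{n-1}$, the function $u\cdot e$ is absolutely continuous with derivative $\eps(u)e\cdot e$; cf.\ \cite{ACD}.

\begin{lemma}\label{rigid}
Let $B_r\subset B_R$ be concentric balls, $u\in\W^{1,1}(B_R;\R^n)$ and $\tau>0$. Call a line $l$ \emph{heavy} if $\int_{l\cap B_R}|\eps(u)|\dd\mathcal H^1>\tau$. Let $\beta$ be the proportion of pairs $(x,e)\in B_r\times\mathbb S^{n-1}$ for which $x+\R e$ is heavy. Then there is a rigid $a$ such that, with $c=c(n)$,
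\[
|\{p\in B_R:|u(p)-a(p)|>c\tau R/r\}|\le c\beta|B_R|.
\]
\end{lemma}

\begin{proof}
We may assume that $\beta$ is below a dimensional constant. Let $\beta(x)$ be the proportion of heavy directions at $x\in B_r$. For $s\in\{r,R\}$ we have $B_s\subset B_{2s}(x)$. So the line through $x$ and $p$ is heavy for at most a proportion $2^n\beta(x)$ of the points $p\in B_s$. For almost every pair $(x,p)$ whose line is not heavy,
\begin{equation}\label{pair}
|(u(p)-u(x))\cdot(p-x)|\le\tau|p-x|.
\end{equation}

Choose $x_0,\dots,x_n\in B_r$ independently and uniformly from balls of radius $r/c$ around the vertices of a regular simplex of size comparable to $r$. By Markov's inequality there is a choice for which $\beta(x_i)\le c\beta$ for all $i$, all pairs $(x_i,x_j)$ satisfy \eqref{pair}, and for each $i$ so does $(x_i,p)$ for $p$ outside a subset of $B_R$ of measure at most $c\beta|B_R|$.

The affine interpolant of the values $u(x_i)$ has symmetric gradient at most $c\tau/r$. Hence some rigid $a$ satisfies $|(u-a)(x_i)|\le c\tau$ for all $i$. For non-exceptional $p$, \eqref{pair} gives $|(u-a)(p)\cdot(p-x_i)|\le c\tau R$ for all $i$. Taking differences, $|(u-a)(p)\cdot(x_i-x_0)|\le c\tau R$, and so $|(u-a)(p)|\le c\tau R/r$.
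\end{proof}

\section{Gradient integrability and the proof of Theorem~\ref{main}}\label{secmain}

From Theorem~\ref{BEG} we use only that $u\in\W^{1,1}_\loc$. We may take $\mu=3$. After covering and rescaling, it suffices to consider a minimizer on a neighbourhood of $\overline B_6$ and to prove
\begin{equation}\label{goal}
\int_{B_1}|\nabla u|\log^q(\mathrm e+|\nabla u|)\dd x\le cH^4,\qquad H:=1+\|u\|_{\Le^\infty(B_6)}.
\end{equation}

\subsection{Preliminary estimates}
Write $\eps=\eps(u)$ and $\sigma=\nabla f(\eps)$. By convexity and \eqref{growth}, $|\sigma|\le\Gamma$ and $\sigma\cdot\eps\ge\gamma|\eps|-\Gamma$. Minimality gives
\begin{equation}\label{EL}
\int\sigma\cdot\eps(\varphi)\dd x=0\qquad\text{for all compactly supported }\varphi\in\W^{1,1}(B_6;\R^n).
\end{equation}
Testing with $\eta(u-a)$, where $\eta$ is a cut-off and $a$ is rigid, we obtain
\begin{equation}\label{cacc}
m(B_r(x))\le\frac cr\fint_{B_{2r}(x)}|u-a|\dd y+c\quad\text{if }B_{2r}(x)\subset B_6,\qquad\int_{B_5}\br\eps\dd x\le cH.
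\end{equation}

The next lemma is a finite difference form of the second order estimate in \cite{BEG}. Set
\[
\mathcal D(x,y)=\frac{|\eps(y)-\eps(x)|^2}{\br{\eps(x)}^2\br{\eps(y)}}.
\]

\begin{lemma}\label{second}
There is $t_0=t_0(n)>0$ such that $\int_{B_4}\mathcal D(x,x+te)\dd x\le cH^2t^2$ for all $|t|\le t_0$ and $e\in\mathbb S^{n-1}$.
\end{lemma}

\begin{proof}
Let $\eta\in\C_c^\infty(B_5)$ equal $1$ on $B_4$. Put $\Phi_t(x)=x+t\eta(x)e$ and $u_t=(\nabla\Phi_t)^\top(u\circ\Phi_t)$. Then
\[
\eps(u_t)=(\nabla\Phi_t)^\top(\eps\circ\Phi_t)\nabla\Phi_t+t\,(e\cdot u\circ\Phi_t)\nabla^2\eta.
\]
In the variable $y=\Phi_t(x)$ this is $\eps+tL+Q_t$, where $L$ does not depend on $t$ and $|L|+t^{-2}|Q_t|\le c(|\eps|+H)$. The Jacobian of this change of variables is $1-t\partial_e\eta+O(t^2)$.

By \eqref{ell} and the Lipschitz continuity of $f$, we have $|f(z+\xi)-f(z)-\nabla f(z)\cdot\xi|\le c|\xi|^2/\br z$ for all $z,\xi$. With \eqref{cacc}, it follows that $F[u_t;B_5]-F[u;B_5]=bt+O(H^2t^2)$ for some $b\in\R$. Minimality forces $b=0$. By \eqref{EL},
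\[
\int_{B_5}\big(f(\eps(u_t))-f(\eps)-\sigma\cdot(\eps(u_t)-\eps)\big)\dd x\le cH^2t^2.
\]
The integrand is non-negative. On $B_4$ we have $\eps(u_t)=\eps(\cdot+te)$, and there it is at least $\frac\lambda2\mathcal D(x,x+te)$. This follows from Taylor's formula, \eqref{ell}, the convexity of $\br\cdot$ and the identity
\begin{equation}\label{ident}
\int_0^1\frac{1-s}{((1-s)a+sb)^3}\dd s=\frac1{2a^2b}\qquad(a,b>0).\qedhere
\end{equation}
\end{proof}

We recover the bound for $\eps$ with Bildhauer's test function \cite{Bil}. As in \cite{FGN}, it can be used directly because $u\in\W^{1,1}$.

\begin{lemma}\label{tail}
We have $\int_{B_3}\br\eps\log^2\br\eps\dd x\le cH^4$. In particular, for $N\ge1$,
\begin{equation}\label{taileq}
\int_{B_3\cap\{\br\eps>2^{N/2}\}}\br\eps\dd x\le cH^4N^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
The function $w=\br\eps^{-1/2}$ satisfies $|w(x)-w(y)|^2\le\mathcal D(x,y)$. Hence $\int_{B_4}|\nabla w|^2\le cH^2$ by Lemma~\ref{second}. For $L>0$, $\psi=\min\{\log\br\eps,L\}$ is a Lipschitz function of $w$, and $|\nabla\psi|\le2\br\eps^{1/2}|\nabla w|$. Let $\eta\in\C^\infty_c(B_4;[0,1])$ equal $1$ on $B_3$, and test \eqref{EL} with $\eta^2\psi^2u$. Since $\psi^2\le c\br\eps$,
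\[
\int\eta^2\psi^2\br\eps\le cH^2+cH\Big(\int\eta^2\psi^2\br\eps\Big)^{1/2}\Big(\int_{B_4}|\nabla w|^2\Big)^{1/2}.
\]
Absorb and let $L\to\infty$.
\end{proof}

\subsection{Counting rotations along lines}
In this subsection we write $x=(y,s)\in\R^{n-1}\times\R$.

\begin{lemma}\label{count}
For every $\beta\in(0,1)$ there is $\delta=\delta(n,\beta)\in(0,1)$ with the following property. Let $U\subset\R^n$ be a ball, $h\in\W^{1,1}(U)$ and $|\partial_sh|\le g\in\Le^1(U)$. Let $\vartheta,T>0$ and $0<\tau\le\delta\vartheta$. Consider finitely many discs $S_i\times\{s_i\}$ of radii $r_i$, contained in balls $\widehat B_i\subset U$ with $T\operatorname{diam}\widehat B_i\le\tau/2$. Put $I_i(y)=\{s:(y,s)\in\widehat B_i\}$ and assume:
\begin{enumerate}
\item If $i\ne j$ and $r_j\le r_i$, then either $r_j\le\delta r_i$, or $r_j=r_i$ and $\widehat B_i\cap\widehat B_j=\emptyset$.
\item There are affine functions $\ell_i$ with $\beta\vartheta\le r_i|\nabla\ell_i|\le4\vartheta$ and $\fint_{S_i}|h(\cdot,s_i)-\ell_i|\le\delta^2\vartheta$.
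\item The set $Z_i=\{y\in S_i:\int_{I_i(y)}g(y,s)\dd s>\tau\}$ has measure at least $\beta|S_i|$.
\end{enumerate}
Then
\[
\sum_i|S_i|\le\frac8{\beta\tau}\int_{\{g>T\}}g\dd x.
\]
\end{lemma}

\begin{proof}
We use the representative of $h$ that is absolutely continuous on almost all vertical lines. Let $G_i$ be the set of $y\in S_i$ with $\operatorname{dist}(y,\partial S_i)>2\delta r_i$ at which the uncentred maximal function of $\mathbf 1_{S_i}|h(\cdot,s_i)-\ell_i|$ is at most $\delta\vartheta$. By (b), $|S_i\setminus G_i|\le c\delta|S_i|$.

Write $i\succ j$ if $r_i>r_j$ and $G_i\cap S_j\ne\emptyset$. In this case $S_j\subset S_i$, the mean of $|h(\cdot,s_i)-\ell_i|$ over $S_j$ is at most $\delta\vartheta$, and $\ell_i$ oscillates by at most $8\delta\vartheta$ on $S_j$. So there is a constant $b$ with
\[
\fint_{S_j}|h(\cdot,s_j)-h(\cdot,s_i)-(\ell_j-b)|\le10\delta\vartheta.
\]
Since $r_j|\nabla\ell_j|\ge\beta\vartheta$, the set
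\[
X_{ij}=\{y\in S_j:|h(y,s_j)-h(y,s_i)|\le\sqrt\delta\,\vartheta\}
\]
has measure at most $c\beta^{-1}\sqrt\delta\,|S_j|$.

Fix $j$. Among the indices $i\succ j$, select one with the smallest $s_i\ge s_j$ and one with the largest $s_i\le s_j$, as far as they exist. Let $Y_j$ be $Z_j\cap G_j$ with the at most two corresponding sets $X_{ij}$ removed. For small $\delta$ we have $|Y_j|\ge\frac\beta2|S_j|$.

If $y\in Y_i\cap Y_j$ and $r_i>r_j$, then $i\succ j$. So one of the heights selected for $j$ lies in the closed interval between $s_j$ and $s_i$. Consequently, for almost every such $y$,
\begin{equation}\label{sep}
\Big|\int_{s_j}^{s_i}g(y,s)\dd s\Big|\ge\sqrt\delta\,\vartheta\ge\tau.
\end{equation}

Now fix a generic $y$ and order the indices $i$ with $y\in Y_i$ by their heights $s_i$. These heights are distinct by (a) and \eqref{sep}. For such an $i$, let $s_-<s_i<s_+$ be the neighbouring heights, with $\pm\infty$ for a missing neighbour. We claim that
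\[
\int_{I_i(y)\cap[s_-,s_+]}g(y,s)\dd s\ge\tau.
\]
If $I_i(y)\subset[s_-,s_+]$, this holds because $y\in Z_i$. Otherwise $I_i(y)$ contains a neighbouring height. By (a) that neighbour has a different radius, and \eqref{sep} applies.

The part of this integral where $g\le T$ is at most $\tau/2$. The intervals $(s_-,s_+)$ overlap at most twice. Therefore
\[
\#\{i:y\in Y_i\}\le\frac4\tau\int(g\mathbf 1_{\{g>T\}})(y,s)\dd s.
\]
Integration over $y$ completes the proof.
\end{proof}

\subsection{$\W^{1,\Le\log^q\Le}_\loc$-regularity}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $A\ge1$ with $q+5n/A<2$, and put $E_k=\{x\in B_1:2^k\le|\nabla u(x)|<2^{k+1}\}$. We shall find $N_0=N_0(n,q,\gamma,\Gamma,\lambda,\Lambda)$ such that, for all integers $N\ge\max\{N_0,H\}$,
\begin{equation}\label{block}
\sum_{k=N}^{2N-1}2^k|E_k|\le cH^4(\log N)^3N^{5n/A-2}.
\end{equation}
Every smallness requirement below is met by enlarging $N_0$. Choose $J\in\mathbb N$ with $\frac12N^{-3}\le2^{-J}\le N^{-3}$. For $N\le k<2N$ set
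\[
\kappa=(\log N)^{-2},\qquad K=N^{5/A},\qquad T_k=\kappa2^k,\qquad\rho_k=2^{-k-J}.
\]

\emph{Step 1: Reduction to nearly rigid balls.}
Let $\mathcal B_k$ be a family of balls of radius $\rho_k$, centred in $B_1$ and of bounded overlap, whose halves cover $B_1$. By Lemma~\ref{second},
\begin{equation}\label{sumD}
\sum_{B\in\mathcal B_k}\int_B\fint_B\mathcal D(x,y)\dd y\dd x\le cH^2\rho_k^2.
\end{equation}
Call $B\in\mathcal B_k$ \emph{regular} if $m(B)\le T_k$ and $2^{k-1}\le|\omega_B|\le2^{k+2}$. Let $E_k'$ be the part of $E_k$ not covered by regular balls. We claim that
\begin{equation}\label{irregular}
\sum_k2^k|E_k'|\le c\kappa^{-1}H^4N^{-2}.
\end{equation}
Each $x\in E_k'$ lies in $\frac12B$ for a non-regular $B$. There are three cases.

First, the points with $\br{\eps(x)}>T_k/4$ contribute at most $c\kappa^{-1}H^4N^{-2}$ in total. This follows from \eqref{taileq}, since $T_k/4\ge2^{N/2}$ and the sets $E_k$ are disjoint.

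Secondly, let $\br{\eps(x)}\le T_k/4$ and $m(B)>T_k$. The points $y$ with $|\eps(y)|>T_k/2$ contribute at least $T_k/2$ to $m(B)$, and they satisfy $\mathcal D(x,y)\ge|\eps(y)|/(cT_k^2)$. Thus $\fint_B\mathcal D(x,y)\dd y\ge1/(cT_k)$. By \eqref{sumD}, such $x$ contribute at most $cH^2(2^k\rho_k)^2$ to $2^k|E_k'|$.

Thirdly, let $m(B)\le T_k$. Then $|\omega_B|\notin[2^{k-1},2^{k+2}]$, so $|\nabla u(x)-(\nabla u)_B|\ge2^{k-2}$. By Lemma~\ref{korn}(c), such $x$ contribute at most $c\sum_B\int_B|\eps-(\eps)_B|$, summed over the balls with $m(B)\le T_k$. On at least half of such a ball we have $\br{\eps(x')}\le4T_k$, and for these $x'$
\[
\fint_B|\eps-(\eps)_B|\le2\fint_B|\eps-\eps(x')|\le cT_k\Big(\fint_B\mathcal D(x',y)\dd y\Big)^{1/2}\Big(\fint_B\br\eps\Big)^{1/2}.
\]
Integrate over these $x'$ and sum over $B$. By the Cauchy--Schwarz inequality, \eqref{sumD} and \eqref{cacc}, the contribution is at most $cH^{3/2}2^k\rho_k$.

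Since $2^k\rho_k\le N^{-3}$ and there are $N$ levels, \eqref{irregular} follows.

\emph{Step 2: The stopping radius.}
Fix a regular ball $B_{\rho_k}(x)$. All balls in this step and the next are centred at $x$. Starting from $\rho_k$, double the radius as long as the mean of $|\eps|$ stays at most $T_k$.

By Lemma~\ref{korn}(b), each doubling changes $\omega$ by at most $cT_k$. During $O(\log N)$ doublings the total change is $O(2^k/\log N)$, so $|\omega|$ remains in $[2^{k-2},2^{k+3}]$. But $|\omega_{B_s}|\le cH/s$, so this is possible only while $s\le cH2^{-k}$. As $H\le N$, that bound is exceeded after $O(\log N)$ doublings. The process therefore stops at a radius $r$ with
\begin{equation}\label{stop}
m(B_r)\le T_k<m(B_{2r}),\qquad2^{k-2}\le|\omega_{B_r}|\le2^{k+3},\qquad2^{-J}\le\vartheta:=2^kr\le cH.
\end{equation}
The amplitude $\vartheta$ is a power of $2$, so it takes at most $c\log N$ values.

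\emph{Step 3: Many lines meet the strain.}
Let $R$ be the first of the radii $2r,4r,\dots$ with $m(B_{2R})\le2^Am(B_R)$. Up to that radius we have $m(B_s)\ge(s/2r)^AT_k$. On the other hand, \eqref{cacc} gives $m(B_s)\le cH/r\le N^5T_k$ for $r\le s\le1$. Hence $R$ exists, $R\le2Kr$ and $m(B_R)\ge T_k$.

Let $a$ be any rigid deformation, and put $b=\fint_{B_{2R}}|u-a|$. Since $T_k$ is large, \eqref{cacc} gives $RT_k\le R\,m(B_R)\le cb$. By Lemma~\ref{korn}(a) and the choice of $R$,
\[
\Big(\fint_{B_{2R}}|u-a|^{n/(n-1)}\Big)^{(n-1)/n}\le cR\,m(B_{2R})+cb\le cb.
\]
By H\"older's inequality, $|u-a|\ge b/2\ge RT_k/c$ on a subset of $B_{2R}$ of measure at least $|B_{2R}|/c$.

Apply Lemma~\ref{rigid} to $B_{r/2}\subset B_{2R}$ with
\[
\tau=c_1\kappa\vartheta=c_1rT_k,
\]
where $c_1>0$ is a small constant. Comparing with the preceding lower bound, we see that a proportion at least $1/c$ of the pairs in $B_{r/2}\times\mathbb S^{n-1}$ give heavy lines.

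By Fubini's theorem and \eqref{stop}, there are therefore a constant $\beta>0$, independent of $N$ and $H$, and a set of \emph{admissible} directions $e$ of measure at least $\beta$, with two properties:
\begin{enumerate}[label={\rm(\roman*)}]
\item $|\omega_{B_r}e|\ge\beta2^{k+1}$;
\item a proportion at least $\beta$ of the lines with direction $e$ that meet $B_{r/2}$ satisfy $\int_{l\cap B_{4Kr}}|\eps|\dd\mathcal H^1>\tau$.
\end{enumerate}
For (i), note that the directions with $|\omega e|\le t|\omega|$ have measure at most $ct$.

Choose coordinates with $e=e_n$, and let $S\times\{s_0\}$ be the equatorial disc of $B_{r/2}$. The affine function $\ell=a_{B_r}\cdot e$ does not depend on $s$, and $|\nabla\ell|=|\omega_{B_r}e|$. Put $h=u\cdot e$, so that $|\partial_sh|\le|\eps|$. Averaging over $S\times(s_0-\frac r2,s_0+\frac r2)\subset B_r$ and using Lemma~\ref{korn}(a), we obtain
\begin{equation}\label{screen}
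\fint_S|h(\cdot,s_0)-\ell|\le c\fint_{B_r}|u-a_{B_r}|+c\,r\,m(B_r)\le c\kappa\vartheta.
\end{equation}

\emph{Step 4: Counting.}
Let $\delta=\delta(n,\beta)$ be as in Lemma~\ref{count}, and fix $k_0\in\mathbb N$ with $2^{-k_0}\le\delta$. Fix an amplitude $\vartheta$ and a residue class modulo $k_0$. For each $k$ in this class, consider the centres of the regular balls in $\mathcal B_k$ with amplitude $\vartheta$. They all have the stopping radius $r=\vartheta2^{-k}$. Select a maximal $8Kr$-separated subset of them. Enumerate the selected points, for all $k$ in the class, as $x_i$, with levels $k_i$ and stopping radii $r_i$.

For a fixed $e$, apply Lemma~\ref{count} to those $i$ for which $e$ is admissible. We take the discs from Step~3, of radii $r_i/2$, together with
\[
\widehat B_i=B_{4Kr_i}(x_i),\qquad U=B_2,\qquad h=u\cdot e,\qquad g=|\eps|,\qquad T=2^{N/2}.
\]
Condition (a) holds by the selection. Condition (b) follows from (i), \eqref{stop} and \eqref{screen}, and (c) is (ii). For large $N$ we also have $\tau\le\delta\vartheta$ and $T\operatorname{diam}\widehat B_i\le8K2^{-N/2}\vartheta\le\tau/2$.

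We bound the right-hand side in Lemma~\ref{count} by \eqref{taileq} and integrate over $e$. Every $i$ is counted for a set of directions of measure at least $\beta$. Hence
\[
\sum_i2^{k_i}r_i^n=\vartheta\sum_ir_i^{n-1}\le c\kappa^{-1}H^4N^{-2}.
\]
At each level, the balls $B_{9Kr_i}(x_i)$ cover all the regular balls under consideration. Summing over the residue classes and the amplitudes gives
\[
\sum_k2^k|E_k\setminus E_k'|\le c(\log N)K^n\kappa^{-1}H^4N^{-2}.
\]
Together with \eqref{irregular}, this proves \eqref{block}.

\emph{Step 5: Conclusion.}
Let $N_1=\max\{N_0,\lceil H\rceil\}$. Lemma~\ref{korn}(b),(c) on $B_2$ and \eqref{cacc} give $2^k|E_k|\le cH$ for all $k\ge0$. So the set $\{|\nabla u|<2^{N_1}\}$ contributes at most $cHN_1^3\le cH^4$ to \eqref{goal}. For the rest, multiply \eqref{block} by $N^q$ and sum over $N=2^jN_1$, $j\ge0$. The series is bounded by $cH^4$ because $q+5n/A<2$.
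\end{proof}

\section{Optimality and the proof of Theorem~\ref{sharp}}\label{secsharp}

All maps in this section depend only on the first two coordinates. We write $x,y$ for points of $D=\{y\in\R^2:0<|y|\le1\}$ and use polar coordinates $y=(\rho,\varphi)$. Put $Y_j=(\cos j\varphi,\sin j\varphi)$, $e_\rho=Y_1$ and $e_\varphi=Y_1'$.

\subsection{A family of minimizers}
Let $\alpha\in\C^\infty((0,\infty))$ be positive, with
\begin{equation}\label{alpha}
-\tfrac32\alpha(t)\le t\alpha'(t)\le0,\qquad\int_0^1\alpha\dd t\le\tfrac14.
\end{equation}
Set $M(t)=1+\int_0^t\alpha$ and $G(t)=\int_0^tM$. Note that $t\alpha(t)\le\frac14$ for $t\le1$.

\begin{proposition}\label{family}
Let $\chi\in\C^\infty((0,1])$ be non-decreasing with $\chi\ge1$, and put $\zeta=\chi'+\chi/\rho$. Let $v\in\C^\infty(D;\R^2)$ be bounded with $\nabla v\in\Le^1(D)$. Assume that
\begin{equation}\label{hyp}
|\eps(v)|\le c\zeta,\qquad|\chi''|+|\nabla\eps(v)|\le c\sqrt\alpha\,\zeta^2\qquad\text{on }D.
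\end{equation}
Put $w_1=\chi Y_1$ and $w_2=\chi MY_2$. If $n\ge6$, then $u=(v,w_1,w_2,0)$ is a local $\BD$-minimizer on $B_{1/2}\subset\R^n$ for some $f\in\C^\infty(\rsym)$ satisfying \eqref{growth} and \eqref{ell} with $\mu=3$. The same holds for $u=(w_1,w_2,0)$ if $n\ge4$.
\end{proposition}

\begin{proof}
In both cases $u$ is bounded, it is smooth off a subspace of codimension two, and its gradient is integrable. So $u\in\W^{1,1}$. Write $z(y)=\eps(u)(y)$. Constants may depend on all the data.

\emph{Step 1: The stress.}
Define
\[
\sigma_1(y)=-G(\rho)\,\mathrm{Id}-\rho M(\rho)\,e_\varphi\otimes e_\varphi,\qquad
\sigma_2(y)=\begin{pmatrix}y_1&-y_2\\y_2&y_1\end{pmatrix}.
\]
Both fields are Lipschitz and row-wise divergence-free, and $\sigma_1$ is symmetric. Let $\sigma(y)\in\rsym$ have the block $\sigma_j(y)$ in the rows of $w_j$ and the first two columns, the transposed blocks in the transposed positions, and zeros elsewhere. Then $\sigma$ is Lipschitz, $\operatorname{div}\sigma=0$, and
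\[
\sigma(x)\cdot z(y)=\sigma_1(x)\cdot\nabla w_1(y)+\sigma_2(x)\cdot\nabla w_2(y).
\]
We claim that, for all $x,y\in D$,
\begin{equation}\label{mono}
(\sigma(y)-\sigma(x))\cdot z(y)\ge\tfrac12\zeta(\rho)\,d(x,y)^2,\qquad d(x,y)^2:=\alpha(\max\{|x|,|y|\})\,|x-y|^2.
\end{equation}

Let $r=|x|$, $\rho=|y|$, let $\theta$ be the angle between $x$ and $y$, and put $p=1-\cos\theta$. Direct computation gives
\begin{align*}
\sigma_1(x)\cdot\nabla w_1(y)&=-\chi'\big(G(r)+rM(r)\sin^2\theta\big)-\tfrac\chi\rho\big(G(r)+rM(r)\cos^2\theta\big),\\
\sigma_2(x)\cdot\nabla w_2(y)&=r\cos\theta\,\big(\chi'M(\rho)+\tfrac\chi\rho(2M(\rho)+\rho\alpha(\rho))\big),
\end{align*}
where $\chi,\chi'$ are evaluated at $\rho$. Hence the left-hand side of \eqref{mono} equals $\chi'b_1+\frac\chi\rho b_2$, with
\begin{align*}
b_1&=\Delta+rM(\rho)p+rM(r)\sin^2\theta,\\
b_2&=\widetilde\Delta+r\rho\,\alpha(\rho)p+r\big[M(r)p^2-2(M(r)-M(\rho))p\big].
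\end{align*}
Here $\Delta$ and $\widetilde\Delta$ are the first order Taylor remainders of $G$ and $G+tM$:
\[
\Delta=\int_\rho^r(r-t)\alpha(t)\dd t,\qquad
\widetilde\Delta=\int_\rho^r(r-t)\big(3\alpha(t)+t\alpha'(t)\big)\dd t\ge\tfrac32\Delta.
\]

Since $M\ge1$, the square bracket is at least $-(M(r)-M(\rho))^2$. Concavity of $M$ gives $r|M(r)-M(t)|\le\frac14|r-t|$ for $t\in(0,1]$. Therefore
\[
r(M(r)-M(\rho))^2=2r\int_\rho^r(M(r)-M(t))\alpha(t)\dd t\le\tfrac12\Delta.
\]
Using also $M(\rho)\ge\rho\alpha(\rho)$, we get $b_1,b_2\ge\Delta+r\rho\,\alpha(\rho)p$. This implies \eqref{mono}, because $\alpha$ is non-increasing and $|x-y|^2=(r-\rho)^2+2r\rho p$.

\emph{Step 2: Removing an elliptic part.}
We have $\operatorname{div}w_1=\zeta\ge1/\rho\geq1$. Together with \eqref{alpha} and \eqref{hyp}, this gives
\begin{equation}\label{zbounds}
c^{-1}\zeta\le|z|\le c\zeta,\qquad|\nabla z|\le c\sqrt\alpha\,|z|^2.
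\end{equation}
Moreover, $\operatorname{div}w_1$ is a fixed linear function of $z$. So $z(D)$ lies in a cone $\mathcal C=\{\xi:\ell(\xi)\ge2s_0|\xi|\}$, with $\ell$ linear of norm one and $s_0>0$. Let $h$ be the integrand given by Lemma~\ref{aux} for this cone.

Any smooth $\Phi$ on $D$ with $|\nabla\Phi|\le c\sqrt\alpha$ satisfies
\begin{equation}\label{path}
|\Phi(x)-\Phi(y)|\le c\,d(x,y).
\end{equation}
Indeed, put $s=\max\{|x|,|y|\}$. By \eqref{alpha}, $\sqrt{\alpha(t)}\le(s/t)^{3/4}\sqrt{\alpha(s)}$ for $t\le s$, and the mean of $|\cdot|^{-3/4}$ over the segment $[x,y]$ is at most $cs^{-3/4}$.

For non-zero $\xi,\xi'\in\mathcal C$ we have $|(1-t)\xi+t\xi'|\ge2s_0((1-t)|\xi|+t|\xi'|)$. So Lemma~\ref{aux} and \eqref{ident} give
\[
h(\xi')-h(\xi)-\nabla h(\xi)\cdot(\xi'-\xi)\le c\,\frac{|\xi'-\xi|^2}{|\xi|^2|\xi'|}=c\,|\xi'|\,\Big|\frac{\xi'}{|\xi'|^2}-\frac\xi{|\xi|^2}\Big|^2.
\]
Take $\xi=z(x)$ and $\xi'=z(y)$. By \eqref{zbounds} and \eqref{path} with $\Phi=z/|z|^2$, the right-hand side is at most $c\zeta(\rho)d(x,y)^2$.

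For a small $\kappa>0$, define maps from $D$ into $\rsym\times\R$ by
\[
P=\big(\sigma-\kappa\nabla h(z),\,-\kappa(h(z)-\nabla h(z)\cdot z)\big),\qquad\nu=\frac{(z,1)}{\br z}.
\]
The last estimate and \eqref{mono} yield $(P(y)-P(x))\cdot\nu(y)\ge d(x,y)^2/c$. Also $|\nabla P|\le c+c|z|^{-2}|\nabla z|\le c\sqrt\alpha$. Hence $|P(x)-P(y)|\le c\,d(x,y)$ by \eqref{path}, and $P$ is bounded. For a large $L$ we conclude that
\begin{equation}\label{balls}
|P(x)-P(y)+L\nu(y)|^2\le L^2-d(x,y)^2\qquad\text{for all }x,y\in D.
\end{equation}

\emph{Step 3: Convex extension.}
Let $\mathcal K$ be the intersection of the closed balls of radius $L$ centred at the points $P(y)-L\nu(y)$, $y\in D$. Let $S$ be its support function. By \eqref{balls}, $P(x)$ belongs to $\mathcal K$ and maximizes $Q\mapsto Q\cdot\nu(x)$ there.

A non-empty intersection of closed balls of radius $L$ is a Minkowski summand of the ball of radius $L$; see \cite{Mae} or \cite[Sec.~3.2]{Sch}. Thus $L|\cdot|-S$ is convex. So $f_0(\xi)=S(\xi,1)$ and $L\br\xi-f_0(\xi)$ are both convex. It follows that $f_0$ is Lipschitz and of class $\C^{1,1}$, with $0\le\nabla^2f_0(\xi)\le L\br\xi^{-1}$ almost everywhere. Moreover, $\nabla f_0(z(x))=\sigma(x)-\kappa\nabla h(z(x))$.

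We check that $f_0$ is smooth near $z(x)$ when $0<|x|<1$. We have $\mathcal K=\{\Theta\le L^2\}$, where
\[
\Theta(Q)=\sup_{y\in D}|Q-P(y)+L\nu(y)|^2.
\]
For $Q=P(x)$, the function under the supremum equals $L^2$ at $y=x$ and is at most $L^2-\alpha(1)|x-y|^2$, by \eqref{balls}. The maps $P$ and $\nu$ are bounded and smooth. By the implicit function theorem, for $Q$ near $P(x)$ the supremum is attained at a single point which depends smoothly on $Q$. Hence $\Theta$ is smooth near $P(x)$, with $\nabla\Theta(P(x))=2L\nu(x)$ and $\nabla^2\Theta\ge2\,\mathrm{Id}$. So $\partial\mathcal K$ is smooth and positively curved near $P(x)$, and $S$ is smooth near $\nu(x)$.

The Lipschitz integrand $f_1=f_0+\kappa h$ therefore satisfies \eqref{ell} with $\mu=3$ almost everywhere, and $\nabla f_1(z)=\sigma$ on $D$. It is smooth on an open set $O$ containing $\mathcal M=z(\{0<|y|\le\frac12\})$. The set $\mathcal M$ is closed, since $|z(y)|\to\infty$ as $y\to0$.

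\emph{Step 4: Smoothing and minimality.}
Take a locally finite smooth partition of unity $(\eta_i)$ on $\rsym$, with compact supports each of which lies in $O$ or is disjoint from $\mathcal M$. Put $g_i=f_1$ in the first case, and otherwise let $g_i$ be a mollification of $f_1$. Set $f=\sum\eta_ig_i$. Then $f$ is smooth, $f=f_1$ near $\mathcal M$, and
\[
\nabla^2f=\sum\eta_i\nabla^2g_i+\sum\big(2\nabla\eta_i\odot\nabla(g_i-f_1)+(g_i-f_1)\nabla^2\eta_i\big).
\]
Since $f_1\in\C^1$, the mollification radii can be chosen so small that $f$ is Lipschitz and satisfies \eqref{ell} with $\mu=3$.

Replacing $f$ by $f(\xi)-f(0)-\nabla f(0)\cdot\xi+1$ gives \eqref{growth} and changes $\sigma$ by a constant. Now $\nabla f(\eps(u))=\sigma$ almost everywhere in $B_{1/2}$. By continuity, $f^\infty(\xi)\ge\sigma\cdot\xi$ at every point. For a Lipschitz set $U\Subset B_{1/2}$ and $w\in\BD(U)$, convexity and the Gauss--Green formula give
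\[
\overline F_u[w;U]-\overline F_u[u;U]\ge\int_U\sigma\cdot\mathrm d\mathrm E(w-u)+\int_{\partial U}\sigma\cdot(\operatorname{tr}(u-w)\odot\nu_{\partial U})\dd\mathcal H^{n-1}=0.\qedhere
\]
\end{proof}

\subsection{The layers}

\begin{proof}[Proof of Theorem~\ref{sharp}]
We treat $n\ge6$ first. For $i\ge1$, let $(\beta_i,V_i)$ be given by Lemma~\ref{ornstein} with $K=16^i+2$.

\emph{Step 1: Parameters.}
We choose radii $r_1\le\frac18$ and $r_{i+1}<r_i/4$, and set
\[
a_i=(2^{i+6}r_i)^{-1/2},\qquad Z_i=\exp(2^{-i}a_i),\qquad t_i=2^{-i}/Z_i.
\]
For fixed $i$, as $r_i\to0$ we have $a_i\to\infty$, $a_ir_i\to0$ and $t_i/r_i\to0$. Each condition on $r_i$ below holds when $r_i$ is small in terms of $i,\beta_i,V_i$ and $\Psi$. So the radii can be chosen successively. By continuity we may also require $2\pi r_i/t_i\in\mathbb N$. The function
\[
\alpha(t)=\sum_{i\ge1}2^{-i-3}r_i^{-1}(1+t/r_i)^{-3/2}
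\]
is smooth on $(0,\infty)$ and satisfies \eqref{alpha}. Moreover, $\sqrt\alpha\ge a_i\ge1$ on $(0,2r_i]$. In Steps 2--4, $c$ is independent of $i$, while $C_i$ may depend on $i,\beta_i,V_i$ but not on $r_i$.

\emph{Step 2: The profile.}
Fix a smooth $\phi\ge0$ with $|\phi'|\le1$, $\phi=0$ on $[-1,1]$ and $\phi(s)\ge|s|-2$. Fix $\eta\in\C_c^\infty((-\frac12,\frac12);[0,1])$ equal to $1$ on $[-\frac14,\frac14]$. With $s_i=(\rho-r_i)/t_i$, put
\[
\psi_i(\rho)=\frac1{Z_i^{-1}+a_it_i\phi(s_i)},\qquad
\chi'(\rho)=\sum_i\Big[\eta\Big(\frac{\rho-r_i}{r_i}\Big)\psi_i(\rho)+Z_i\beta_i(s_i)\Big].
\]
The summands have disjoint supports. For small $r_i$, the $i$-th summand has integral at most
\[
4t_iZ_i+2a_i^{-1}\log(1+a_ir_iZ_i)+2t_iZ_i\le8\cdot2^{-i}.
\]
So $\chi=1+\int_0^\rho\chi'$ is well defined.

We verify the condition on $\chi''$ in \eqref{hyp}. Note that $|\psi_i'|\le a_i\psi_i^2$.
\begin{itemize}
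\item Where $|\rho-r_i|\le r_i/4$, we have $\zeta\ge\psi_i$, so $|\psi_i'|\le\sqrt\alpha\,\zeta^2$.
\item Where $r_i/4\le|\rho-r_i|\le r_i/2$, we have $\psi_i\le8/(a_ir_i)$, so $|\chi''|\le c/(a_ir_i^2)\le c\zeta^2$.
\item On the annulus $\mathcal A_i=\{|s_i|<1\}$, we have $\zeta\ge\chi'=Z_i(1+\beta_i)$. The derivative of $Z_i\beta_i(s_i)$ is at most $C_iZ_i/t_i=2^iC_iZ_i^2\le a_i\zeta^2$ for small $r_i$.
\end{itemize}

\emph{Step 3: The microstructure.}
Let $v=0$ outside the annuli $\mathcal A_i$, and on $\mathcal A_i$ put
\[
v=2^{-i}\big(V_i^{(1)}e_\rho+V_i^{(2)}e_\varphi\big),\qquad\text{with $V_i$ evaluated at }(s_i,r_i\varphi/t_i).
\]
This map is smooth on $D$ and bounded. In the frame $(e_\rho,e_\varphi)$,
\begin{equation}\label{gradv}
|\nabla v-Z_i\nabla V_i|\le C_iZ_it_i/r_i\le Z_i\qquad\text{on }\mathcal A_i
\end{equation}
for small $r_i$. Hence $|\eps(v)|\le Z_i(2+3\beta_i)\le3\zeta$. As before, $|\nabla^2v|\le C_iZ_i/t_i\le a_i\zeta^2$. Finally, $\int_{\mathcal A_i}|\nabla v|\le C_ir_i\le2^{-i}$. Thus Proposition~\ref{family} applies.

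\emph{Step 4: Divergence.}
On $\mathcal A_i$ we have $|\nabla u|\ge|\eps(u)|\ge\chi'/2\ge Z_i/2$. Furthermore,
\[
Z_i|\mathcal A_i|=4\pi r_i2^{-i},\qquad\log^2Z_i=4^{-i}a_i^2=\frac{8^{-i}}{64\,r_i}.
\]
If $r_i$ is so small that $\Psi(Z_i/2)\ge16^i$, then
\[
\int_{\mathcal A_i}|\eps(u)|\log^2(\mathrm e+|\eps(u)|)\Psi(|\eps(u)|)\dd y\ge c^{-1}16^{-i}\Psi(Z_i/2)\ge c^{-1}.
\]
By \eqref{gradv} and the choice of $V_i$, we have $\int_{\mathcal A_i}|\nabla v|\ge c^{-1}Z_i|\mathcal A_i|\,16^i$. Therefore also
\[
\int_{\mathcal A_i}|\nabla u|\log^2(\mathrm e+|\nabla u|)\dd y\ge c^{-1}.
\]
The annuli are disjoint and shrink to the origin. This proves \eqref{failE} and \eqref{failD}.

For $n\in\{4,5\}$, take $\beta_i=0$ and $V_i=0$, and use $u=(w_1,w_2,0)$. The proof of \eqref{failE} is unchanged.
\end{proof}

\begin{remark}[Full gradients]
The proof of Proposition~\ref{family} applies equally with $z=(\nabla w_1,\nabla w_2)$ and $\sigma=(\sigma_1,\sigma_2)$ in $\R^{4\times2}$. So the $\Le\log^2\Le$-estimate of \cite{Bil,BS} for bounded $\BV$-minimizers is optimal in the sense of \eqref{failE}, already for maps from $\R^2$ to $\R^4$.
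\end{remark}

\section{Appendix}\label{app}

\subsection{An integrand which is flat on a cone}

\begin{lemma}\label{aux}
Let $\ell$ be a linear functional of norm one on $\rsym$, let $s_0\in(0,1)$, and put $\mathcal C=\{\xi:\ell(\xi)\ge2s_0|\xi|\}$. There is a smooth Lipschitz function $h$ which satisfies \eqref{ell} with $\mu=3$ and $|\nabla^2h(\xi)|\le c|\xi|^{-3}$ on $\mathcal C\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $\Upsilon\colon\R\to[0,\infty)$ be smooth, convex and non-increasing, affine and positive on $(-\infty,s_0/2]$, and zero on $[s_0,\infty)$. The function $(a,b)\mapsto a\Upsilon(b/a)$ is convex for $a>0$. Its $a$-derivative is $\Upsilon(s)-s\Upsilon'(s)$ with $s=b/a$. This is non-negative, and it equals $\Upsilon(0)$ for $s\le s_0/2$. Hence
\[
g(\xi)=\br\xi\,\Upsilon\big(\ell(\xi)/\br\xi\big)
\]
is convex, with $\nabla^2g\ge c^{-1}$ on $\{|\xi|\le s_0/2\}$.

Moreover, $g$ is the restriction to $\rsym\times\{1\}$ of a $1$-homogeneous function which is smooth away from the origin. So $g$ is Lipschitz and $|\nabla^2g|\le c\br\xi^{-1}$. Finally, $g$ vanishes near $\mathcal C\cap\{|\xi|\ge1\}$. Put $h(\xi)=\int_1^\infty t^{-2}g(\xi/t)\dd t$. All the asserted bounds follow from $\nabla^2h(\xi)=\int_1^\infty t^{-4}(\nabla^2g)(\xi/t)\dd t$.
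\end{proof}

\subsection{A weighted form of Ornstein's Non-Inequality}

\begin{lemma}\label{ornstein}
For every $K>0$ there are a non-negative $\beta\in\C_c^\infty((-1,1))$ with $\int\beta\le2$ and a map $V\in\C^\infty(\R^2;\R^2)$, $1$-periodic in $s_2$ and vanishing for $|s_1|\ge1$, such that
\[
|V|\le1,\qquad|\eps(V)(s)|\le1+3\beta(s_1),\qquad\int_{(-1,1)\times(0,1)}|\nabla V|\dd s\ge K.
\]
\end{lemma}

\begin{proof}
It suffices to find a complex-valued $V$ and to take its real or imaginary part. Let $b\ge0$ be smooth and $1$-periodic, with mean $1$ and $b=0$ on $[\frac12,1]$. Let $\widetilde b$ be a periodic primitive of $b-1$. Fix a non-negative $\beta_0\in\C_c^\infty((-1,1))$ with integral $1$, and a large $L\in\mathbb N$. For integers $n_1\ll m_1\ll n_2\ll\dots\ll m_L$, chosen in this order, put $\Pi_0=1$ and
\[
\beta_j(s_1)=\beta_{j-1}(s_1)\,b(n_js_1),\qquad
\Pi_j(s_2)=\Pi_{j-1}(s_2)\big(1+\mathrm iL^{-1/2}\cos(2\pi m_js_2)\big).
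\]
Then $1\le|\Pi_j|\le2$. Write $d_j=\Pi_j-\Pi_{j-1}$, and define
\[
V^{(1)}=\sum_{j=1}^L\mathrm iL^{-1/2}\,\Pi_{j-1}\beta_j\,\frac{\sin(2\pi m_js_2)}{2\pi m_j},\qquad
V^{(2)}=\sum_{j=1}^L(\Pi_{j-1}-1)\beta_{j-1}\,\frac{\widetilde b(n_js_1)}{n_j}.
\]
If the frequencies grow fast enough, then $|V|\le1$. Also, up to an error of norm at most $1$, the diagonal entries of $\nabla V$ vanish and
\[
\partial_2V^{(1)}=\sum_jd_j\beta_j,\qquad\partial_1V^{(2)}=\sum_j(\Pi_{j-1}-1)(\beta_j-\beta_{j-1}).
\]
The sum of these two expressions telescopes to $(\Pi_L-1)\beta_L$. So $|\eps(V)|\le1+3\beta$ with $\beta=\beta_L$.

For large $n_j$ we can keep $\frac12<\int\beta_j<2$. We can also ensure that $\int_{T_j}\beta_j\ge\frac14$ for $j<L$, where $T_j=\{\beta_j>0=\beta_{j+1}\}$. The sets $T_j$ are disjoint, so $\int\max_{1\le j\le L}\beta_j\dd s_1\ge(L-1)/4$.

If $m_j>2\sum_{l<j}m_l$ for all $j$, the functions $d_j$ have disjoint spectra. They satisfy $\int_0^1|d_j|^2\ge1/(2L)$ and $|d_j|\le2L^{-1/2}$. Testing against $\overline{d_j}$ gives, for every $s_1$ and $j$,
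\[
\int_0^1\Big|\sum_ld_l\beta_l\Big|\dd s_2\ge\frac{\beta_j(s_1)}{4\sqrt L}.
\]
Hence $\int|\nabla V|\ge\frac{L-1}{16\sqrt L}-2$, which exceeds $2K$ for large $L$.
\end{proof}

\begin{thebibliography}{Gme26}

\bibitem[ACD97]{ACD} L. Ambrosio, A. Coscia, G. Dal Maso. Fine properties of functions with bounded deformation. \emph{Arch. Ration. Mech. Anal.} 139 (1997), 201--238.

\bibitem[AM17]{AM} D. Azagra, C. Mudarra. Whitney extension theorems for convex functions of the classes $C^1$ and $C^{1,\omega}$. \emph{Proc. Lond. Math. Soc.} 114 (2017), 133--158.

\bibitem[BEG24]{BEG} L. Beck, F. Eitler, F. Gmeineder. Gradient integrability for bounded BD-minimizers. arXiv:2412.16131.

\bibitem[BS13]{BS} L. Beck, T. Schmidt. On the Dirichlet problem for variational integrals in BV. \emph{J. Reine Angew. Math.} 674 (2013), 113--194.

\bibitem[Bil02]{Bil} M. Bildhauer. A priori gradient estimates for bounded generalized solutions of a class of variational problems with linear growth. \emph{J. Convex Anal.} 9 (2002), 117--137.

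\bibitem[CCF16]{CCF} A. Chambolle, S. Conti, G. Francfort. Korn--Poincar\'e inequalities for functions with a small jump set. \emph{Indiana Univ. Math. J.} 65 (2016), 1373--1399.

\bibitem[Cia14]{Cia} A. Cianchi. Korn type inequalities in Orlicz spaces. \emph{J. Funct. Anal.} 267 (2014), 2313--2352.

\bibitem[FGN26]{FGN} L. Fussangel, F. Gmeineder, H. T. Nguyen. Gradient integrability and absolute continuity for the Dirichlet problem on BV. arXiv:2612.39724.

\bibitem[Gme20]{Gme20} F. Gmeineder. The regularity of minima for the Dirichlet problem on BD. \emph{Arch. Ration. Mech. Anal.} 237 (2020), 1099--1171.

\bibitem[Gme26]{Gme26} F. Gmeineder. The sharp ellipticity threshold for $\W^{1,1}$-regularity. arXiv:2609.29826.

\bibitem[GK19]{GK} F. Gmeineder, J. Kristensen. Sobolev regularity for convex functionals on BD. \emph{Calc. Var. Partial Differential Equations} 58 (2019), Art.~56.

\bibitem[KW14]{KW} K. Kazaniecki, M. Wojciechowski. Ornstein's non-inequalities: Riesz product approach. arXiv:1406.7319.

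\bibitem[Mae84]{Mae} H. Maehara. Convex bodies forming pairs of constant width. \emph{J. Geom.} 22 (1984), 101--107.

\bibitem[MS16]{MS} C. Mooney, O. Savin. Some singular minimizers in low dimensions in the calculus of variations. \emph{Arch. Ration. Mech. Anal.} 221 (2016), 1--22.

\bibitem[Orn62]{Orn} D. Ornstein. A non-inequality for differential operators in the $L_1$ norm. \emph{Arch. Ration. Mech. Anal.} 11 (1962), 40--49.

\bibitem[Sch14]{Sch} R. Schneider. \emph{Convex Bodies: The Brunn--Minkowski Theory}. 2nd ed., Cambridge University Press, 2014.

\bibitem[\v SY02]{SY} V. \v Sver\'ak, X. Yan. Non-Lipschitz minimizers of smooth uniformly convex functionals. \emph{Proc. Natl. Acad. Sci. USA} 99 (2002), 15269--15276.

\bibitem[Tem85]{Tem} R. Temam. \emph{Mathematical Problems in Plasticity}. Gauthier-Villars, 1985.

\end{thebibliography}
\end{document}
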